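\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calo}{\mathcal{O}}

\begin{document}

\title{Mapping tori of rank two: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levitt and Metaftsis proved that, for $\varphi\in GL(d,\Z)$ of infinite order, the least index of a 2-generated subgroup of $\Z^d\rtimes_{\varphi^n}\Z$ tends to infinity with $n$. In particular, only finitely many powers of $\varphi$ are conjugate to companion matrices. We give a short self-contained proof, based on divisibility of algebraic integers and the binomial theorem. We also reprove their result that rank 2 is decidable for $\Z^d\rtimes_\varphi\Z$, without solving the conjugacy problem in $GL(d,\Z)$.
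\end{abstract}

\section{Introduction}

The rank of a group is the least number of elements needed to generate it. For the mapping torus $G=\Z^d\rtimes_\varphi\Z$ of a matrix $\varphi\in GL(d,\Z)$, the rank lies between $2$ and $d+1$. Levitt and Metaftsis \cite{LM} observed that it equals $2$ exactly when $\varphi$ is conjugate in $GL(d,\Z)$ to a companion matrix. Two of their theorems about such groups rest on substantial outside results, and the aim of this note is to prove both directly. The first is:

\begin{thm}[\cite{LM}]\label{decid}
There is an algorithm which takes $\varphi\in GL(d,\Z)$ as input and determines whether $\Z^d\rtimes_\varphi\Z$ has rank $2$.
\end{thm}

In \cite{LM} this is deduced from Grunewald's solution of the conjugacy problem in $GL(d,\Z)$ \cite{Gr}; see \cite{EHO,BHJ} for later, practical solutions. We replace that algorithm by a finite search, whose justification needs only Dirichlet's unit theorem. The search is the classical one for norm form equations \cite[Chapter 2]{BS}, adapted to a ring which may have zero divisors and nilpotents.

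Our main concern is the second theorem.

\begin{thm}[\cite{LM}]\label{pow}
Let $\varphi\in GL(d,\Z)$ have infinite order, and let $G_n=\Z^d\rtimes_{\varphi^n}\Z$. The least index of a 2-generated subgroup of $G_n$ tends to infinity with $n$. In particular there is $n_0$ such that, for all $n\ge n_0$, the group $G_n$ has rank at least $3$ and $\varphi^n$ is not conjugate in $GL(d,\Z)$ to a companion matrix.
\end{thm}

The proof in \cite{LM} passes to a sublattice generated by one orbit, writes the index as a determinant of recurrent sequences, and applies the Skolem--Mahler--Lech theorem. It then analyses cancellation among the dominant terms of this determinant, using the formula for confluent Vandermonde determinants when eigenvalues are repeated. Amoroso and Zannier \cite{AZ} gave other proofs, relying on $S$-unit equations and on linear forms in logarithms.

Our proof starts from the remark that a 2-generated subgroup of index $q$ leads to an identity
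\[
q\varphi=P(\varphi^n),\qquad P\in\Z[X],
\]
in which the generators no longer appear. If $\varphi$ is not diagonalizable, the identity forces $n\mid q$. If it is, the identity bounds an integer of the form $\prod(1-\alpha_i^n)$, which can be examined one factor at a time. So there is no sublattice to choose, no determinant to evaluate, and no cancellation to control.

From \cite{LM} we keep the use of differences of powers of eigenvalues, and the idea of opposing growth to constancy on an arithmetic progression. In place of the Skolem--Mahler--Lech theorem we use a one-paragraph argument modulo $2$, given in full. Its idea is not new: it is Skolem's $p$-adic method with Strassmann's bound on zeros, in an elementary form close to Hansel's \cite{Ha}.

Like the proof in \cite{LM}, ours gives no explicit $n_0$. The deeper methods of \cite{AZ} give one depending only on $d$, and we do not know whether this can be reached by an argument as short as the one below.

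Sections \ref{s:comp} and \ref{s:pow} are independent of each other.

\section{Generalities}\label{s:gen}

This section recalls, with proofs, the translation into linear algebra used in \cite{LM}. Let $\varphi$ be an automorphism of a finitely generated abelian group $A$. Write $G=A\rtimes_\varphi\Z$, with $t$ the generator of $\Z$, and let $R=\Z[\varphi,\varphi^{-1}]\subset \mathrm{End}(A)$. The orbit of $v\in A$ generates the subgroup $Rv$. Indices are allowed to be infinite.

\begin{lem}\label{index}
The least index of a 2-generated subgroup of $G$ is $\min_{v\in A}[A:Rv]$.
\end{lem}

\begin{proof}
The subgroup $\langle v,t\rangle=Rv\rtimes\Z$ has index $[A:Rv]$. Conversely, let $H$ be a 2-generated subgroup of finite index. Applying Euclid's algorithm to the images of the generators in $\Z$, we get $H=\langle v,g\rangle$ with $v\in A$ and $g\notin A$. Since $Rv$ is normal in $G$, we have $H\subset Rv\cdot\langle g\rangle$, so $H\cap A\subset Rv$. Hence $[G:H]\ge[A:H\cap A]\ge[A:Rv]$.
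\end{proof}

Now let $A=\Z^d$ with $d\ge1$. By the Cayley--Hamilton theorem, $R=\Z[\varphi]$ and $Rv$ is spanned by $v,\varphi v,\dots,\varphi^{d-1}v$. As $G$ is not cyclic, it has rank $2$ if and only if these vectors form a basis of $\Z^d$ for some $v$. Such bases are exactly those in which $\varphi$ is represented by a companion matrix.

\section{Computability}\label{s:comp}

Let $\varphi\in GL(d,\Z)$ and $R=\Z[\varphi]$. If $x\in R$ and $|\det x|=N\neq0$, then $Nx^{-1}\in R$ by Cayley--Hamilton. In particular, the unit group $R^\times$ consists of the elements of determinant $\pm1$.

\begin{lem}\label{list}
Given $\varphi$ and $N\ge1$, one can compute a finite set $E\subset R$ such that $\{x\in R:|\det x|=N\}=E\cdot R^\times$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of eigenvalues of $\varphi$, and let $f=\prod_{\lambda\in\Lambda}(X-\lambda)\in\Z[X]$. For $x=P(\varphi)\in R$ with $\det x\ne0$, put $\ell(x)=(\log|P(\lambda)|)_{\lambda\in\Lambda}$. Give $\R^\Lambda$ the sup norm, and let $V$ be the subspace of vectors $y$ which satisfy $y_{\bar\lambda}=y_\lambda$ and have sum zero on each Galois orbit in $\Lambda$.

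The algebra $\Q[X]/(f)$ is a product of number fields. Let $\calo$ be the product of their rings of integers. Dirichlet's unit theorem, applied to each factor, says that the vectors $(\log|\eta(\lambda)|)_\lambda$, for $\eta\in\calo^\times$, span $V$. The image $\Z[X]/(f)$ of $R$ has finite index $h$ in $\calo$. Every $\eta\in\calo^\times$ has a positive power in $1+h\calo$, and this power lifts to an element of $R$, necessarily of determinant $\pm1$. Thus $\ell(R^\times)$ spans $V$. We can therefore find units $u_1,\dots,u_r$ such that the $\ell(u_i)$ form a basis of $V$: run through all tuples of $r=\dim V$ units in parallel, approximating their Gram determinants until one is seen to be positive.

Now let $x=P(\varphi)$, with $\deg P<d$ and $|\det x|=N$. The product of the $P(\lambda)$ over a Galois orbit is an integer dividing $N$, so the mean of $\ell(x)$ on each orbit lies in $[0,\log N]$. Subtracting these means gives a vector of $V$. Hence, after multiplying $x$ by powers of the $u_i$, we may assume
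\[
\|\ell(x)\|\le\log N+\sum_i\|\ell(u_i)\|.
\]
Write $P=P_0+fP_1$ in $\Z[X]$, with $\deg P_0<\deg f$. Since $P_0(\lambda)=P(\lambda)$ for $\lambda\in\Lambda$, Lagrange interpolation gives a computable bound on the coefficients of $P_0$. Finally, for $z\in R$ we have
\[
x+Nf(\varphi)z=x\,\bigl(1+(Nx^{-1})f(\varphi)z\bigr),
\]
and the last factor is a unit because $f(\varphi)$ is nilpotent. So we may also assume that the coefficients of $P_1$ lie in $[0,N)$. This leaves a computable finite list of elements of $R$, and we let $E$ consist of those with determinant $\pm N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decid}]
By Section \ref{s:gen}, we must decide whether the polynomial $F(v)=\det(v,\varphi v,\dots,\varphi^{d-1}v)$ takes a value $\pm1$ on $\Z^d$. If $F$ is the zero polynomial, it does not. Otherwise choose $w\in\Z^d$ with $N=|F(w)|\ne0$, and compute $E$. We claim that the answer is yes if and only if $x^{-1}w\in\Z^d$ for some $x\in E$.

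Note that $F(xv)=\det(x)F(v)$ for $x\in R$. So $F(x^{-1}w)=\pm1$ for all $x\in E$, which gives one direction. Conversely, if $v\in\Z^d$ and $F(v)=\pm1$, then $w=yv$ for some $y\in R$, and $|\det y|=N$. Writing $y=xu$ with $x\in E$ and $u\in R^\times$, we get $x^{-1}w=uv\in\Z^d$.
\end{proof}

The extension to nilpotent groups given in \cite{LM} can also be obtained without \cite{Gr}.

\begin{cor}
Rank $2$ is decidable for $A\rtimes_\varphi\Z$ when $A$ is finitely generated and nilpotent.
\end{cor}

\begin{proof}
A subset of a nilpotent group generates it as soon as it generates the abelianization \cite[Theorem 2.2.3]{Kh}. By Lemma \ref{index}, we may therefore assume that $A$ is abelian and non-zero, and the question is whether $A$ is a cyclic $R$-module. Let $T$ be its torsion subgroup and $e=|T|$. We show that $A$ is cyclic if and only if $A/T$ and $A/eA$ are. The first condition is decidable by Theorem \ref{decid}, and the second concerns a finite module.

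Suppose both hold, and let $a$ generate $A$ modulo $T$. It suffices to find an element of $a+T$ which generates $A/\mathfrak mA$ for every maximal ideal $\mathfrak m$ of $R$. If $T\subset\mathfrak mA$, any element of $a+T$ does. The remaining ideals $\mathfrak m$ contain $e$, so they are finite in number, and for each of them $A/\mathfrak mA$ is a line over $R/\mathfrak m$ onto which $T$ maps. By the Chinese remainder theorem, some element of $a+T$ is non-zero in all these lines. The converse is clear.
\end{proof}

\section{Powers}\label{s:pow}

Theorem \ref{pow} follows from a statement about the matrix $\varphi$ alone.

\begin{prop}\label{key}
Let $\varphi\in GL(d,\Z)$ have infinite order, and let $q\ge1$ be an integer. Then $q\varphi\in\Z[\varphi^n]$ for only finitely many $n\ge1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{pow}, assuming the proposition]
If the least index does not tend to infinity, it takes some finite value $q$ for infinitely many $n$. For each such $n$, Section \ref{s:gen} provides $v$ such that $\Z[\varphi^n]v$ has index $q$ in $\Z^d$. Then $q\varphi v=P(\varphi^n)v$ for some $P\in\Z[X]$. The matrix $q\varphi-P(\varphi^n)$ kills $v$ and commutes with $\varphi^n$. It therefore kills a subgroup of finite index, so it is zero. This contradicts the proposition.
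\end{proof}

We need the following lemma. It is a known consequence of the Diophantine results mentioned in the introduction, but we prove it from scratch.

\begin{lem}\label{prod}
Let $\alpha_1,\dots,\alpha_h\in\C$ be algebraic units, at least one of modulus $>1$, such that $D_n=\prod_i(1-\alpha_i^n)\in\Z$ for all $n\ge0$. Then $D_n$ takes each non-zero value only finitely often.
\end{lem}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $q\varphi=P(\varphi^n)$ with $P\in\Z[X]$.

If $\varphi$ is not diagonalizable, it acts on some plane of $\C^d$ by a matrix $\left(\begin{smallmatrix}\lambda&1\\0&\lambda\end{smallmatrix}\right)$. Comparing upper right entries gives $q=n\lambda^{n-1}P'(\lambda^n)$. Thus $q/n$ is an algebraic integer, and $n$ divides $q$.

If $\varphi$ is diagonalizable, let $\lambda_1,\dots,\lambda_s$ be its distinct eigenvalues. They are algebraic units, since $\det\varphi=\pm1$. Their moduli are not all equal: otherwise they would all be $1$, and the powers of $\varphi$ would form a bounded, hence finite, set of integer matrices. The numbers
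\[
D_n=\prod_{i\ne j}\bigl(1-(\lambda_i/\lambda_j)^n\bigr)
\]
are Galois-invariant algebraic integers, so they lie in $\Z$ and Lemma \ref{prod} applies to them. In the ring of algebraic integers, $\lambda_j^n-\lambda_i^n$ divides
\[
P(\lambda_j^n)-P(\lambda_i^n)=q(\lambda_j-\lambda_i).
\]
Multiplying over all $i\ne j$, we see that $D_n$ divides the fixed non-zero integer $q^{s(s-1)}D_1$. By the lemma, this happens for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{prod}]
Let $B$ be the ring of integers of $\Q(\alpha_1,\dots,\alpha_h)$. As $B/4B$ is finite, there is $m\ge1$ with $\alpha_i^m\in1+4B$ for all $i$. It suffices to treat each residue class modulo $m$. So we fix $r\ge0$ with $D_r\neq0$, and show that
\[
u_k=D_{r+mk}-D_r
\]
vanishes for only finitely many $k\ge0$.

First, $u_k$ is not identically zero. By the pigeonhole principle in a compact torus, there is a sequence of integers $k\to\infty$ along which $\alpha_i^{mk}\to1$ for all $i$ with $|\alpha_i|=1$. Along it, $|1-\alpha_i^{r+mk}|$ tends to $1$, to $|1-\alpha_i^r|\ne0$, or to $\infty$, according as $|\alpha_i|$ is less than, equal to, or greater than $1$. The last case occurs, so $u_k$ is unbounded.

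Next, expanding the product shows that $u_k$ is a finite sum of terms $\beta(1+4\gamma)^k$, with $\beta,\gamma\in B$ independent of $k$. The binomial theorem gives $a_j\in B$ such that, for all $k\ge0$,
\[
u_k=\sum_{j=0}^k4^ja_j\binom kj=\sum_{j=0}^k b_j\,k(k-1)\cdots(k-j+1),
\qquad\text{where } b_j=\frac{4^ja_j}{j!}.
\]
By induction on $k$, each $a_k$ is rational, hence lies in $\Z$. The $2$-adic valuation of $j!$ is at most $j$, so that of $b_j$ is at least $j$. Since the $b_j$ are not all zero, there is a last index $N$ at which their valuation is minimal.

We claim that $u_k$ has at most $N$ zeros. Suppose that $k_0,\dots,k_N$ are distinct zeros, choose $K\ge\max(N,k_0,\dots,k_N)$, and put
\[
Q=\sum_{j=0}^K\frac{b_j}{b_N}\,X(X-1)\cdots(X-j+1).
\]
By the choice of $N$, the coefficients of $Q$ lie in the ring $\Z_{(2)}$ of rationals with odd denominator, and $Q$ reduces modulo $2$ to a monic polynomial of degree $N$. But $Q(k_i)=u_{k_i}/b_N=0$, so $Q$ is divisible in $\Z_{(2)}[X]$ by the monic polynomial $\prod_i(X-k_i)$, of degree $N+1$. Reducing modulo $2$ gives a contradiction.
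\end{proof}

As noted in \cite{LM}, the assertions of Theorem \ref{pow} about $G_n$ extend to any finitely generated abelian group $A$. Indeed, if $T$ is the torsion subgroup, the map $\mathrm{Aut}(A)\to\mathrm{Aut}(A/T)$ has finite kernel, and passing to $G_n/T$ does not increase the index of a subgroup.

\end{document}
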